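\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Substitutes and the Efficiency of Properly Robust Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Proper robustness, a lexicographic refinement of maxmin profit, is known to select efficient mechanisms in single-crossing screening and in symmetric single-unit auctions, but not in public good provision. This paper locates the boundary. With one buyer, efficiency holds for arbitrary quasilinear preferences. With many agents, each of whom is either served or not, it holds for all type sets if and only if the agents are substitutes. With general quantities, the same equivalence holds for two agents and for generic type sets, but fails for three agents when there are ties. With many goods and additive values drawn from product sets, selling the goods in separate efficient auctions is properly robust.
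\end{abstract}

\section{Introduction}

A Bayesian seller distorts allocations in order to reduce information rents. \citet{K} shows that a sufficiently cautious seller need not. His criterion, \emph{proper robustness}, requires a best response to a hierarchy of beliefs in which less profitable type profiles are infinitely more likely than more profitable ones. It selects efficient mechanisms in one-dimensional screening with increasing differences (his Proposition 7) and in a single-unit auction whose bidders share a set of possible values (his Proposition 10). In a public good model it can select an inefficient mechanism (his Proposition 13). He attributes the difference to whether profit rises with the agents' types. Because profit is endogenous, this leaves open which primitives deliver efficiency.

This paper gives three answers. First, with a single buyer, no restriction on quasilinear preferences is needed. Types and products may be multidimensional and single crossing may fail. Every properly robust mechanism is still efficient.

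Second, with many agents, the relevant primitive is that the agents be \emph{substitutes}, meaning that maximal surplus is submodular in their values. Suppose each agent is either served or not, and allow arbitrary costs and feasibility constraints. This class contains both the auction and the public good model. Then proper robustness selects efficient mechanisms for all finite type sets if and only if the agents are substitutes. The selected mechanisms, including their tie-breaking rules, are characterized completely. In particular, the single-unit efficiency result extends to a downward-closed feasibility constraint exactly when that constraint is a matroid. It is natural to conjecture that the equivalence holds for arbitrary quantities. It does if there are two agents, and it does for any number of agents if type sets are generic. An example with three agents shows that the unrestricted conjecture is false.

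Third, efficiency survives when there are both many agents and many dimensions, provided values are additive and type sets are products. The seller may bundle goods in any way, but it is properly robust to run a separate efficient auction for each. Examples show that neither additivity nor the product structure can be dropped.

The main difficulty is that ties matter. The way a tie is broken at one profile determines rents at other profiles, and hence the order in which the seller worries about them. In a symmetric single-unit auction this order can be written down. In general it is the solution of an optimization problem, and it may give priority to a higher profile over a lower one, which makes distortion worthwhile. The central step is to show that this cannot happen among the relevant profiles when each agent is either served or not.

Section \ref{sec_model} reviews the criterion. Sections \ref{sec_screen}, \ref{sec_many}, and \ref{sec_goods} treat one buyer, many agents, and many goods. Section \ref{sec_discuss} discusses related work. Proofs are collected in Appendix \ref{app}.

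\section{Modeling framework}\label{sec_model}

Let $\Theta$ be a finite set of type profiles. Each mechanism yields a \textbf{profit vector} $R\in\R^\Theta$. The seller can randomize, so the set $\mathcal R$ of attainable profit vectors is convex.

A \textbf{lexicographic probability system (LPS)} is a finite sequence $\mu=(\mu_1,\dots,\mu_K)$ of probability measures on $\Theta$ \citep{BBD}. The next definition is that of \citet{K}.

\begin{definition}
A mechanism with profit vector $R$ is \textbf{properly robust} if there is an LPS $\mu$ such that
\begin{enumerate}
\item every profile belongs to the support of some $\mu_k$;
\item if $R(\theta)<R(\theta')$, then $\theta$ first receives positive probability strictly before $\theta'$ does; and
\item $R$ lexicographically maximizes $(\mu_1\cdot R',\dots,\mu_K\cdot R')$ over $R'\in\mathcal R$.
\end{enumerate}
\end{definition}

A mechanism is \textbf{maxmin optimal} if it maximizes $\min_\theta R(\theta)$. It is \textbf{leximin optimal} if the increasing rearrangement of its profit vector is lexicographically maximal. Say that $R'$ \textbf{improves} on $R$ if, for some non-empty $\Gamma\subseteq\Theta$,
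\begin{equation}\label{improve}
R'=R\ \text{ outside }\Gamma\qquad\text{and}\qquad \min_\Gamma R'>\min_\Gamma R.
\end{equation}
In that case $R'$ is strictly better in the leximin order: the two vectors have the same entries below $\min_\Gamma R$, and $R'$ has fewer entries equal to it. Given $R$, write $L_\lambda:=\{\theta:R(\theta)\le\lambda\}$.

\begin{lemma}[A test for proper robustness]\label{test}
Let $\mathcal R\subseteq\R^\Theta$ be convex and $R\in\mathcal R$. The following are equivalent, and at most one $R$ satisfies them.
\begin{enumerate}
\item[(a)] $R$ is properly robust.
\item[(b)] $R$ is leximin optimal.
\item[(c)] For every $\lambda$, any $R'\in\mathcal R$ with $R'\ge R$ on $L_\lambda$ equals $R$ on $L_\lambda$.
\end{enumerate}
\end{lemma}

\citet[Proposition 4]{K} proves that (a) implies (b), and the converse for finitely many mechanisms. Finiteness is removed by a known lexicographic separation argument; see \citet{CKKR} and \citet{LCA}, which traces it to a 1991 theorem of Mart\'inez-Legaz. No novelty is claimed for the lemma, whose proof is included for completeness.

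\section{Screening}\label{sec_screen}

\subsection{Environment}

There is one buyer, with a type in a finite set $\Theta$. Outcomes lie in an arbitrary measurable space $\cQ$ whose singletons are measurable. If outcome $q$ is sold at price $p$, the buyer obtains $u(q,\theta)-p$ and the seller obtains $p-c(q)$, where $u$ and $c$ are measurable. The only further assumption is that $u(\cdot,\theta)-c(\cdot)$ attains a maximum $W(\theta)$ for each $\theta$. The maximizers are the \textbf{efficient} outcomes for $\theta$.

A \textbf{mechanism} assigns to each type a price and a lottery under which $u$ and $c$ are integrable, so that truthful reporting is optimal and yields non-negative utility. It is \textbf{efficient} if each type receives an efficient outcome with probability one. It is \textbf{maximal} if its prices are pointwise highest among those that implement its allocation rule.

\subsection{Properly robust mechanisms}

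\begin{proposition}[Screening: efficiency without single crossing]\label{prop_screen}
Every properly robust mechanism is efficient. If each type has a unique efficient outcome, then an efficient and maximal mechanism exists and is the only properly robust mechanism.
\end{proposition}

Suppose some type is served inefficiently. The seller can add his efficient outcome to the menu at a markup above the profit he now generates. Other types may switch to the new option, and some of them may become less profitable. But each of them pays the new markup, so the lowest profit among the affected types rises. This is the familiar argument against distortion at the top. Under proper robustness it applies to every type.

\section{Many agents}\label{sec_many}

\subsection{Environment}

There are agents $i=1,\dots,I$. A \textbf{technology} is a compact set of outcomes $\cQ\subseteq\R^I_+$ containing $0$, together with a continuous cost function $c:\cQ\to\R$. It is \textbf{binary} if $\cQ\subseteq\{0,1\}^I$. It has \textbf{free disposal} if setting any coordinate of an outcome to zero yields an outcome. Agent $i$ has a type $\theta^i$ in a non-empty finite set $\Theta^i\subset\R$ and obtains $\theta^iq^i-p^i$. The seller obtains $\sum_ip^i-c(q)$. Type sets may differ across agents, and $\Theta:=\prod_i\Theta^i$. Maximal surplus is
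\[
W(\theta):=\max_{q\in\cQ}\ \theta\cdot q-c(q),\qquad\theta\in\R^I,
\]
and the maximizers are the \textbf{efficient} outcomes. There are \textbf{no ties} if each $\theta\in\Theta$ has only one efficient outcome. Efficient outcomes are subgradients of the convex function $W$, which is differentiable almost everywhere. So almost every choice of type sets of given sizes has no ties.

\begin{definition}
The agents are \textbf{substitutes} if $W(\theta\vee\theta')+W(\theta\wedge\theta')\le W(\theta)+W(\theta')$ for all $\theta,\theta'\in\R^I$.
\end{definition}

This is a property of the technology alone. For binary technologies it is the gross substitutes condition of \citet{KC}, applied to the seller's choice of whom to serve \citep{AM}. It holds for multi-unit auctions with increasing marginal cost and for position auctions. It fails for a public good, where $W(\theta)=(\sum_i\theta^i-c)^+$.

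A \textbf{mechanism} assigns to each profile a lottery over $\cQ$ and a vector of transfers, subject to dominant strategy incentive compatibility and ex post individual rationality. Let $Q(\theta)$ be the mean of the lottery, $U^i(\theta)$ the utility (rent) of agent $i$, and $\Lambda(\theta)\ge0$ the amount by which expected surplus falls short of $W(\theta)$. Profit is
\begin{equation}\label{profit}
R(\theta)=W(\theta)-\Lambda(\theta)-\sum_iU^i(\theta).
\end{equation}
The mechanism is \textbf{efficient} if $\Lambda\equiv0$. Primes will mark the corresponding objects for a second mechanism.

Let $\Delta^i(t)$ be the distance from $t\in\Theta^i$ to the next higher type. Let $\theta^{\uparrow i}$ be the profile obtained from $\theta$ by raising agent $i$ to his next type. By the usual argument, in every mechanism $Q^i$ is non-decreasing in $\theta^i$ and
\begin{equation}\label{rent}
U^i(\theta)\ \ge\sum_{t\in\Theta^i:\ t<\theta^i}\Delta^i(t)\,Q^i(t,\theta^{-i}).
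\end{equation}
Conversely, any allocation rule with this monotonicity, and in particular any efficient rule, is implemented by the transfers that make \eqref{rent} an equality. Such a mechanism is \textbf{maximal}. The profit vectors of maximal mechanisms form a compact set. By Lemma \ref{test}, properly robust mechanisms therefore exist, and all of them are maximal.

\subsection{Properly robust mechanisms}

The main result is the following.

\begin{proposition}[Efficiency and substitutes]\label{prop_main}
Fix a technology.
\begin{enumerate}
\item If the agents are substitutes, then every properly robust mechanism is efficient in each of the following cases:
\begin{enumerate}
\item[(a)] the technology is binary;
\item[(b)] there are at most two agents;
\item[(c)] there are no ties.
\end{enumerate}
\item If the agents are not substitutes, then there are type sets with no ties for which no efficient mechanism is even maxmin optimal.
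\end{enumerate}
\end{proposition}

The next lemma explains the result. Call agent $i$ \textbf{pivotal} at $\theta$ if $Q^i(\theta)>0$ and $Q^i(\theta)>Q^i(t,\theta^{-i})$ for all types $t<\theta^i$. Consider the condition
\begin{equation}\label{pivot}
R(t,\theta^{-i})\ge R(\theta)\quad\text{whenever $i$ is pivotal at $\theta$ and $t\in\Theta^i$ exceeds $\theta^i$.}
\end{equation}

\begin{lemma}[Profit above a pivotal type]\label{lem_pivot}
Under free disposal, every properly robust mechanism satisfies \eqref{pivot}. For any technology, if there are no ties and the efficient and maximal mechanism satisfies \eqref{pivot}, then it is the only properly robust mechanism.
\end{lemma}

Withholding output from a pivotal type moves profit to higher types of the same agent. A cautious seller does this if one of those types is less profitable. When agents are substitutes and there are no ties, a higher report by one agent lowers the rents of the others, so \eqref{pivot} holds. With ties, it remains to show that the seller's own choice of tie-breaking rule does not overturn this comparison.

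\subsection{Binary technologies}

Suppose the technology is binary. An agent is \textbf{essential} at $\theta$ if every efficient outcome serves him, and \textbf{tied} if some but not all do. Given a mechanism, let
\[
A_\lambda(\theta):=\{i:\ i\text{ is tied at }\theta,\ \theta^i<\max\Theta^i,\text{ and }R(\theta^{\uparrow i})\le\lambda\}.
\]

\begin{definition}
An efficient and maximal mechanism is \textbf{balanced} if, for all $\theta\in\Theta$,
\begin{enumerate}
\item[(B1)] $R(\theta^{\uparrow i})=R(\theta)$ whenever $i$ is essential at $\theta$ and $\theta^i<\max\Theta^i$; and
\item[(B2)] for every $\lambda$, the lottery at $\theta$ minimizes, among efficient lotteries, the expected number of agents served in $A_\lambda(\theta)$.
\end{enumerate}
\end{definition}

Thus ties are broken against the agents whose next type would leave the seller with the least profit.

\begin{proposition}[Binary technologies: characterization of properly robust mechanisms]\label{prop_binary}
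If the technology is binary and the agents are substitutes, then a mechanism is properly robust if and only if it is balanced.
\end{proposition}

Consider a single costless good, and suppose several bidders tie at a positive value that is not the highest type of any of them. Then (B2) says that tied bidder $i$ wins with probability $(1-\nu/\Delta^i(\theta^i))^+$, where $\nu$ makes the probabilities sum to one. With a common type set this is uniform tie-breaking, and ties at the highest type are unrestricted. This special case is Proposition 10 of \citet{K}.

For binary technologies, the inefficiency caused by complementarities does not depend on carefully chosen type sets.

\begin{proposition}[Binary technologies: inefficiency on all fine grids]\label{prop_fine}
Suppose the technology is binary and has free disposal, and the agents are not substitutes. Then there are a compact interval $J$ and $\delta>0$ with the following property: if every $\Theta^i$ meets $(x,x+\delta]$ for every $x\in J$, then no properly robust mechanism is efficient. If $c$ is non-decreasing, one can take $J\subset[0,\infty)$.
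\end{proposition}

\begin{corollary}[Matroids]\label{cor}
Suppose the seller can serve, at no cost, exactly the sets of bidders in a downward-closed family $\mathcal F$. Properly robust mechanisms are efficient for every common finite set of positive values if and only if $\mathcal F$ is the family of independent sets of a matroid.
\end{corollary}

\subsection{Inefficiency under substitutes}

The qualifications in the first part of Proposition \ref{prop_main} cannot be deleted. The next example has three agents, quantities in $\{0,1,2\}$, and ties at only two profiles.

\begin{example}\label{ex_ties}
There are three indivisible goods. Good $A$ is costless and can go to agent 1 or 2. Good $B$ costs $8$ and can go to anyone. Good $C$ is costless and can go only to agent 3. Let $q^i$ be the number of goods given to agent $i$, and $c(q)$ the least cost of delivering $q$. The technology has free disposal, and
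\[
W(\theta)=\max\{0,\theta^1,\theta^2\}+\max\{0,\theta^1-8,\theta^2-8,\theta^3-8\}+\max\{0,\theta^3\}
\]
is submodular. Let $\Theta^1=\{1,6,11\}$, $\Theta^2=\{1,10\}$, and $\Theta^3=\{7,9\}$.

Suppose an efficient mechanism is properly robust, and hence maximal. The only ties are at $(1,1,t)$ for $t\in\{7,9\}$. Let $x_t$ be the probability that agent 1 receives $A$ there. This number affects profit at exactly three profiles. With $g_7=0$ and $g_9=1$, \eqref{profit} and \eqref{rent} give
\[
R(6,1,t)=13+g_t-5x_t,\qquad R(11,1,t)=16-5x_t,\qquad R(1,10,t)=10+9x_t.
\]
By \eqref{improve}, $x_t$ maximizes the least of these numbers, so $x_7=3/14$ and $x_9=4/14$. Hence $R(11,1,9)<R(11,1,7)$. But agent 3 is pivotal at $(11,1,7)$, which contradicts Lemma \ref{lem_pivot}. Every properly robust mechanism is therefore inefficient.\hfill$\lozenge$
\end{example}

\section{Many goods}\label{sec_goods}

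\subsection{Environment}

The same agents now take part in finitely many \textbf{markets} $g$. Each has a technology $(\cQ_g,c_g)$ and type sets $\Theta^i_g$ as in Section \ref{sec_many}. Agent $i$ privately knows the vector $\theta^i=(\theta^i_g)_g\in\prod_g\Theta^i_g$ and obtains $\sum_g\theta^i_gq^i_g-p^i$. The seller's cost is $\sum_gc_g(q_g)$. She may use any dominant strategy incentive compatible and ex post individually rational mechanism. In particular, she may bundle goods, or let the allocation in one market depend on reports about another.

Each market is of one of three kinds.
\begin{enumerate}
\item[(i)] A \textbf{single good}: $\cQ_g$ consists of $0$ and the unit vectors. Costs and type sets are arbitrary.
\item[(ii)] A \textbf{position auction}: costless positions of sizes $\alpha_1\ge\dots\ge\alpha_I\ge0$ can be assigned to distinct agents, who share a set of positive types. This includes the sale of several identical units to bidders who each want one.
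\item[(iii)] Any market in which the agents are substitutes and there are no ties.
\end{enumerate}

\subsection{Properly robust mechanisms}

\begin{proposition}[Many goods: efficiency and separation]\label{prop_goods}
Every properly robust mechanism is efficient. Running a properly robust mechanism separately in each market is properly robust.
\end{proposition}

This contrasts with the Bayesian problem, in which bundling is generally profitable even with one buyer and independent values \citep{MMW}. The case of one market also shows that position auctions with a common type set are efficient despite having ties.

The proof uses beliefs under which each bidder's values drift upward at slow rates until a random time specific to that bidder. The rates are chosen so that tied bidders have equal virtual values. Treating the rates as formal variables isolates the profiles that are no more profitable than a given one.

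\subsection{The role of additivity and product type sets}

Proposition \ref{prop_screen} needs no structure on types, but a second bidder changes this. In both examples below there are two costless goods $A$ and $B$, and bidder 2 has no use for $B$.

\begin{example}[Additive values, no product structure]
Bidder 1 has additive values $(3,1)$ or $(1,3)$. Bidder 2 values $A$ at $2$ or $4$. Take any efficient mechanism. Against the value $4$, both types of bidder 1 receive only $B$, so both pay at most $1$. Against $(1,3)$, both types of bidder 2 receive $A$, so both pay at most $2$. Revenue at $((1,3),4)$ is thus at most $3$. Selling both goods to bidder 1 guarantees $4$, so no efficient mechanism is maxmin optimal.\hfill$\lozenge$
\end{example}

\begin{example}[Product structure, unit demand]
Bidder 1 values a bundle at the value of its best good, and his values lie in $\{5,7\}\times\{1,5\}$. Bidder 2 values $A$ at $1$ or $3$. Take any efficient mechanism. Against the value $3$, type $(5,1)$ receives $A$ and pays at most $5$, while types $(7,5)$ and $(5,5)$ receive only $B$ at a common price. That price is at most $3$, since $(7,5)$ can imitate $(5,1)$. Against $(5,5)$, both types of bidder 2 receive $A$ and pay at most $1$. Revenue at $((5,5),3)$ is thus at most $4$. Selling $A$ to bidder 1 guarantees $5$, so again no efficient mechanism is maxmin optimal.\hfill$\lozenge$
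\end{example}

\section{Discussion and related literature}\label{sec_discuss}

The criterion, the question, and the insight that efficiency propagates upward when profit rises with types are due to \citet{K}. Proposition \ref{prop_screen} contains his characterization of properly robust screening mechanisms, and Proposition \ref{prop_binary} contains his characterization of properly robust auctions. The second part of Proposition \ref{prop_main} extends the deficit argument behind his Corollary 1 from public goods to every technology with a complementarity. One case is not settled here: several markets that are binary and satisfy substitutes, but have ties and are not of kind (i) or (ii).

The connection between substitutes and well-behaved Vickrey revenue is known. See \citet{AM} and, for matroid markets, \citet{DRS}. The negative results above use the failure of revenue monotonicity under complementarities that this literature identifies. Those papers do not study which mechanism a maxmin refinement selects. Example \ref{ex_ties} shows that substitutes alone do not answer that question.

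Two further ideas are borrowed. The construction of balanced mechanisms by convex minimization, and the use of tight level sets, follow the theory of lexicographically optimal bases of \citet{F}. Proposition \ref{prop_goods} is related to \citet{C}, who proves that separate screening is maxmin optimal for a single agent when marginal distributions are known. The use of a Markov process on types to generate beliefs and multipliers is adapted from his proof; see also the flow duality of \citet{CDW}. Here there are many bidders, no marginals are given, and optimality must be verified at every level of profit.

\appendix
\section{Proofs}\label{app}

Throughout, $\one_A$ is the indicator vector of a set $A$, $\one_i:=\one_{\{i\}}$, and $y(A):=\sum_{j\in A}y_j$. The sets $S\cup\{j\}$ and $S\setminus\{j\}$ are written $S+j$ and $S-j$.

\subsection{Proof of Lemma \ref{test}}

Suppose (c) fails, so that $R'\ge R$ on $L_\lambda$ with a strict inequality somewhere. Any LPS with the first two properties in Definition 1 has an initial segment whose supports have union exactly $L_\lambda$. It ranks $R'$ strictly above $R$, so (a) fails. For small $\varepsilon>0$, the vector $R+\varepsilon(R'-R)$ exceeds $\lambda$ outside $L_\lambda$. It then improves on $R$, with $\Gamma=\{R'\ne R\}$, so (b) fails.

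Now assume (c). Take $R'\ne R$ in $\mathcal R$, and let $\Gamma=\{R'\ne R\}$ and $\lambda=\min_\Gamma R$. If $\min_\Gamma R'\ge\lambda$, then $R'$ violates (c). So $R$ improves on $R'$. This proves (b) and uniqueness.

To obtain (a), fix a non-empty $L=L_\lambda$. Let $H\subseteq\R^L$ be the convex set of restrictions of $R'-R$ to $L$, for $R'\in\mathcal R$. By (c), $H\cap\R^L_+=\{0\}$. Suppose $k\ge0$ beliefs on $L$ have been found such that $(\mu_1\cdot x,\dots,\mu_k\cdot x)$ is lexicographically non-positive for all $x\in H$. Let $V$ be their common kernel, and let $J\subseteq L$ be the set of profiles outside all their supports. Then $\R^J\subseteq V$.

If $J\ne\emptyset$, separate the disjoint convex sets $H\cap V$ and $\R^J_+\setminus\{0\}$ within $V$. This gives a non-zero $\nu\in V$ whose coordinates in $J$ are non-negative and which satisfies $\nu\cdot x\le0$ on $H\cap V$. For large $M$, the vector $\nu+M\sum_{j\le k}\mu_j$ is non-negative, and it acts on $V$ as $\nu$ does. Normalize it to obtain $\mu_{k+1}$. The lexicographic inequality is preserved and $\dim V$ falls, so eventually $J=\emptyset$.

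Concatenate the resulting sequences over the values $\lambda$ taken by $R$, in increasing order. Each $\theta$ first appears in the block for $\lambda=R(\theta)$, and $R$ is lexicographically optimal against each block. The concatenation therefore satisfies Definition 1.

\subsection{Proof of Proposition \ref{prop_screen}}

Take an inefficient mechanism, with buyer utility $U$ and profit $R$. Among the inefficiently served types, choose $\theta_0$ to minimize $W-U$, and let $m$ be the minimum. Then $R(\theta_0)<m$. Add to the menu an efficient outcome $q_0$ for $\theta_0$ at price $c(q_0)+m$. This option gives $\theta_0$ utility $W(\theta_0)-m=U(\theta_0)$. Assign it to $\theta_0$ and to every type who strictly prefers it to his current option. The result is incentive compatible and individually rational. Profit equals $m$ on the set of reassigned types, so the new mechanism improves on the old one. By Lemma \ref{test}, the old one is not properly robust.

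Repeat this step as long as some type is served inefficiently. A reassigned type $\theta$ has utility at most $W(\theta)-m$, so successive values of $m$ do not decrease. Later options therefore give $\theta_0$ at most $W(\theta_0)-m$, and he is never reassigned again. The process thus ends within $|\Theta|$ steps. Hence every inefficient mechanism is strictly worse in the leximin order than some efficient one. Since constant mechanisms exist, so do efficient ones.

Suppose each $\theta$ has a unique efficient outcome $q_\theta$. The prices that implement this rule are the solutions of
\[
P(\theta)\le u(q_\theta,\theta),\qquad P(\theta)\le P(\theta')+u(q_\theta,\theta)-u(q_{\theta'},\theta).
\]
The pointwise supremum of all solutions is a solution. The corresponding mechanism dominates every other efficient mechanism, so it is the only leximin optimal mechanism. Lemma \ref{test} completes the proof.

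\subsection{Proof of Lemma \ref{lem_pivot}}

Suppose a maximal mechanism violates \eqref{pivot} at $(i,\theta,t)$. At $\theta$, set agent $i$'s quantity to zero with probability $\varepsilon$, and again use maximal transfers. Since $i$ is pivotal, monotonicity is preserved for small $\varepsilon$. Profit changes by $O(\varepsilon)$ at $\theta$, rises strictly at $(s,\theta^{-i})$ for all $s>\theta^i$, and is unchanged elsewhere. Because $R(t,\theta^{-i})<R(\theta)$, this is an improvement for small $\varepsilon$.

For the second claim, let $R$ belong to the efficient and maximal mechanism, and suppose $R'\ge R$ on $L_\lambda$. It is shown by induction along the coordinatewise order that $R'(\theta)=R(\theta)$ and $\Lambda'(\theta)=0$ for $\theta\in L_\lambda$. Take $i$ and $t<\theta^i$ with $Q^i(t,\theta^{-i})>0$. Let $s\le t$ be the lowest type that receives this quantity. Agent $i$ is pivotal at $(s,\theta^{-i})$, so this profile lies in $L_\lambda$ by \eqref{pivot}. By induction and the absence of ties, $Q'=Q$ there. Monotonicity gives
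\[
Q'^i(t,\theta^{-i})\ge Q'^i(s,\theta^{-i})=Q^i(t,\theta^{-i}).
\]
So \eqref{rent} yields $U'^i(\theta)\ge U^i(\theta)$ for all $i$, and \eqref{profit} yields $R'(\theta)\le R(\theta)-\Lambda'(\theta)$. This completes the induction. By Lemma \ref{test}, $R$ is properly robust and every properly robust mechanism has profit $R$. Taking $\lambda$ large shows that every such mechanism is efficient.

\subsection{Proof of Proposition \ref{prop_main}}

Case (a) follows from Proposition \ref{prop_binary}, which is proved independently below. The other cases use the following observation.

\begin{lemma}\label{lem_mono}
If a mechanism is efficient and maximal, and $Q^j$ is non-increasing in $\theta^i$ for all $j\ne i$, then $R$ is non-decreasing.
\end{lemma}

\begin{proof}
The lottery used at $\theta$ is feasible at $\theta^{\uparrow i}$, so
\[
W(\theta^{\uparrow i})-W(\theta)\ge\Delta^i(\theta^i)Q^i(\theta)=U^i(\theta^{\uparrow i})-U^i(\theta).
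\]
Equality in \eqref{rent} gives $U^j(\theta^{\uparrow i})\le U^j(\theta)$ for $j\ne i$. Now apply \eqref{profit}.
\end{proof}

For $\theta\in\R^I$, let $\mathcal D(\theta)$ be the set of means of efficient lotteries. These sets are compact and convex, and $\mathcal D$ has a closed graph. By the envelope theorem, the left derivative of $W$ in $\theta^j$ is $\underline q^j(\theta):=\min\{q^j:q\in\mathcal D(\theta)\}$. Under substitutes, $\underline q^j$ is therefore non-increasing in $\theta^i$ for $i\ne j$.

\subsubsection{No ties}

The efficient and maximal mechanism has $Q^j=\underline q^j$ on $\Theta$. Lemmas \ref{lem_mono} and \ref{lem_pivot} give case (c).

\subsubsection{Two agents}

Proposition \ref{prop_screen} covers $I=1$, so let $I=2$. The profit vectors of efficient and maximal mechanisms form a compact convex set $\mathcal R^*$. Choose such a mechanism whose profit $R$ is leximin optimal in $\mathcal R^*$. Lowering $Q(\theta)$ within $\mathcal D(\theta)$ cannot reduce any profit. So each $Q(\theta)$ may be taken to be a minimal element of $\mathcal D(\theta)$ in the coordinatewise order.

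Let $\theta'=\theta^{\uparrow1}$. For $0<\varepsilon<\Delta^1(\theta^1)$, choose $q_\varepsilon\in\mathcal D(\theta'-\varepsilon\one_1)$ with least second coordinate. Then $q^2_\varepsilon\le\underline q^2(\theta)\le Q^2(\theta)$. Also $q^1_\varepsilon\le Q^1(\theta')$, because efficient quantities rise with own type. A limit point as $\varepsilon\to0$ is an element of $\mathcal D(\theta')$ lying weakly below $(Q^1(\theta'),Q^2(\theta))$. Minimality of $Q(\theta')$ then forces $Q^2(\theta')\le Q^2(\theta)$. The same holds with the agents exchanged, so $R$ is non-decreasing by Lemma \ref{lem_mono}.

Now take any maximal mechanism with $R'\ge R$ on $L_\lambda$, and put $d^i:=U'^i-U^i$. By \eqref{profit},
\begin{equation}\label{two}
d^1+d^2\le-\Lambda'\le0\quad\text{on }L_\lambda.
\end{equation}
Suppose $(d^1,d^2)$ does not vanish on $L_\lambda$. Define the rank of a profile as the sum of the positions of its two types in their type sets. Let $k$ be the least rank of a profile in $L_\lambda$ at which $(d^1,d^2)\neq0$. By \eqref{two}, one coordinate is negative there, say $d^2$. Among the profiles of rank $k$ in $L_\lambda$ with $d^2<0$, choose $\theta$ with the lowest $\theta^2$.

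Rents vanish at an agent's lowest type, so $\theta=\eta^{\uparrow2}$ for some $\eta$. This profile lies in $L_\lambda$ and has rank $k-1$. Hence $d^1(\eta)=d^2(\eta)=\Lambda'(\eta)=0$ and $Q'^2(\eta)<Q^2(\eta)$. Minimality of $Q(\eta)$ gives $Q'^1(\eta)>Q^1(\eta)$.

If $\eta^{\uparrow1}$ exists and lies in $L_\lambda$, then $d^1>0$ there. So $d^2<0$ there, contrary to the choice of $\theta$. Otherwise, no profile $(t,\eta^2)$ with $t>\eta^1$ lies in $L_\lambda$. Replacing $Q(\eta)$ by $Q'(\eta)$ then produces an element of $\mathcal R^*$ that is at least $R$ on $L_\lambda$ and strictly larger at $\theta$. This contradicts Lemma \ref{test} applied to $\mathcal R^*$.

So $d^1=d^2=0$ on $L_\lambda$, whence $R'=R$ and $\Lambda'=0$ there. Every mechanism earns at most what its maximal version does, so Lemma \ref{test}(c) holds. Thus every properly robust mechanism has profit $R$, and taking $\lambda$ large shows that it is efficient.

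\subsubsection{Converse}

Submodularity is equivalent to pairwise decreasing differences. So if it fails, there are $\theta\in\R^I$, $i\ne j$, and $\alpha,\beta>0$ such that, with $\bar\theta:=\theta+\alpha\one_i+\beta\one_j$,
\[
\gamma:=W(\bar\theta)+W(\theta)-W(\theta+\alpha\one_i)-W(\theta+\beta\one_j)>0.
\]
Let $\bar q$ bound all quantities, and choose $\delta>0$ with $2\delta\bar q<\gamma$. Let $\Theta^i$ and $\Theta^j$ be subdivisions of $[\theta^i,\bar\theta^i]$ and $[\theta^j,\bar\theta^j]$, including endpoints, with mesh at most $\delta$. Let $\Theta^k=\{\theta^k\}$ for all other $k$. A small generic translation of the whole grid removes all ties and preserves $2\delta\bar q<\gamma$.

Take any efficient mechanism. List agent $i$'s types as $t_1<\dots<t_N$ and put $q_n:=Q^i(t_n,\bar\theta^{-i})$. Efficiency gives $W(t_{n+1},\bar\theta^{-i})-W(t_n,\bar\theta^{-i})\le(t_{n+1}-t_n)q_{n+1}$. Monotonicity gives $\sum_n(t_{n+1}-t_n)(q_{n+1}-q_n)\le\delta\bar q$. So, by \eqref{rent},
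\[
U^i(\bar\theta)\ge W(\bar\theta)-W(\theta+\beta\one_j)-\delta\bar q.
\]
The symmetric bound holds for $j$. Hence $R(\bar\theta)\le W(\theta)-\gamma+2\delta\bar q<W(\theta)$. But the seller can guarantee $W(\theta)$ by always choosing the outcome $q$ that is efficient at $\theta$ and charging each agent $k$ the price $\theta^kq^k$.

\subsection{Proof of Proposition \ref{prop_binary}}

Identify an outcome with the set of agents served, and let $D(\theta)$ be the family of efficient sets at $\theta\in\R^I$. The proof first splits $\Theta$ into cells that do not interact under efficient mechanisms. It then constructs a balanced mechanism, shows that its profit is monotone within cells, and verifies Lemma \ref{test}(c).

\subsubsection{Decomposition into cells}

Call $b\in\R^I$ a \emph{base point} if no agent is essential at $b$. Fix one. Call a set of agents \emph{servable} if it is contained in a member of $D(b)$. The function $\sigma(z):=\max_{X\in D(b)}z(X)$ is the directional derivative of $W$ at $b$, so it is submodular on $\R^I$. Hence
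\[
r(A):=\max_{X\in D(b)}|A\setminus X|=|A|+\sigma(-\one_A)
\]
is submodular. It vanishes at $\emptyset$ and has increments in $\{0,1\}$, so it is the rank function of a matroid. Since no agent is essential, $r(\{j\})=1$ for all $j$.

\begin{lemma}\label{lem_chain}
Let $S$ be servable, and let $A_1\subseteq\dots\subseteq A_m$ be disjoint from $S$. Then some $X\in D(b)$ contains $S$ and satisfies $|A_k\setminus X|=r(A_k)$ for all $k$.
\end{lemma}

\begin{proof}
Extending matroid bases along the chain gives $Y\subseteq A_m$ with $r(Y)=|Y|$ and $|Y\cap A_k|=r(A_k)$ for all $k$. Thus $\sigma(-\one_Y)=0$, while $\sigma(\one_S)=|S|$. Submodularity, applied to $\one_S-\one_Y$ and $0$, gives $\sigma(\one_S-\one_Y)\ge|S|$. So some $X\in D(b)$ contains $S$ and avoids $Y$.
\end{proof}

Say that $\theta\in\R^I$ \emph{lies over} $b$ if $\theta\ge b$ and $S:=\{i:\theta^i>b^i\}$ is servable. In that case
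\begin{equation}\label{over}
D(\theta)=\{X\in D(b):X\supseteq S\},\qquad W(\theta)=W(b)+\sum_{i\in S}(\theta^i-b^i).
\end{equation}
By Lemma \ref{lem_chain} applied to singletons, the essential agents at $\theta$ are exactly those in $S$. For $i\in S$, the point $(b^i,\theta^{-i})$ also lies over $b$, and $i$ is tied there. So, given $\theta^{-i}$, agent $i$ is essential at values above $b^i$ and belongs to no efficient set at values below $b^i$. In particular, $\theta$ determines $b$.

Every $\theta$ lies over some base point. To find it, lower the value of an essential agent until he is just no longer essential, which is possible because $\emptyset$ is feasible, and repeat. No step destroys an efficient set. So each agent is lowered at most once, the process ends at a base point $b$, and the lowered agents belong to every member of $D(\theta)\subseteq D(b)$.

The non-empty sets $\{\theta\in\Theta:\theta\text{ lies over }b\}$ therefore partition $\Theta$. Call them \emph{cells}. For a given cell, define
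\[
Z:=\{i:b^i\notin\Theta^i\},\quad E:=\{i:b^i\in\Theta^i,\ b^i<\max\Theta^i\},\quad \cS:=\{S\subseteq E:S\cup Z\text{ is servable}\}.
\]
The family $\cS$ is closed under taking subsets. For $i\in E\cup Z$, let $b^i+a_i$ be the least type above $b^i$. A \emph{height vector} $h$ specifies a type $h^i>b^i$ for each $i\in E\cup Z$. The cell consists of the profiles $\theta(S,h)$, $S\in\cS$, that agree with $h$ on $S\cup Z$ and with $b$ elsewhere.

Given a mechanism, let $y_i(S,h):=1-Q^i(\theta(S,h))$. For $A\subseteq E\setminus S$, \eqref{over} and Lemma \ref{lem_chain} show that the largest value of $y(S,h)(A)$ over efficient lotteries is $r(A)$. In an efficient and maximal mechanism, the rent of agent $i$ at $\theta(S,h)$ is
\[
h^i-b^i-a_iy_i(S-i,h)\ \text{ if }i\in S,\qquad h^i-b^i-a_i\ \text{ if }i\in Z,\qquad 0\ \text{ otherwise.}
\]
With $\kappa:=W(b)+\sum_{i\in Z}a_i$, it follows that
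\begin{equation}\label{cell}
R(\theta(S,h))=\kappa+\sum_{i\in S}a_i\,y_i(S-i,h).
\end{equation}
Condition (B1) says that, in every cell, this number does not depend on $h$. It is then denoted $R(S)$. In that case $A_\lambda(\theta(S,h))$ equals
\[
A_\lambda(S):=\{j\in E\setminus S:\ S+j\in\cS,\ R(S+j)\le\lambda\},
\]
and (B2) says that
\begin{equation}\label{tight}
y(S,h)(A_\lambda(S))=r(A_\lambda(S))\quad\text{for all $S$, $h$, and $\lambda$.}
\end{equation}
Finally, define weights $w(S):=\prod_{i\in S}a_i^{-1}$. They satisfy $w(S+j)a_j=w(S)$ for $j\notin S$.

\subsubsection{Existence of a balanced mechanism}

In each cell and for each $S\in\cS$, choose a lottery on $\{X\in D(b):X\supseteq S\cup Z\}$, and use it at $\theta(S,h)$ for all $h$. With maximal transfers, this is an efficient mechanism satisfying (B1). Choose the lotteries to minimize $\sum_{S\in\cS}w(S)e^{-R(S)}$, which is possible by compactness.

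By \eqref{cell}, the derivative of the objective with respect to $y_j(S)$ is $-w(S)e^{-R(S+j)}$ if $j\notin S$ and $S+j\in\cS$, and zero otherwise. The first-order condition says that the lottery for $S$ maximizes the linear function
\[
y\ \mapsto\sum_{j\notin S:\ S+j\in\cS}e^{-R(S+j)}y_j=\int_\R y(A_\lambda(S))\,e^{-\lambda}\,d\lambda.
\]
The sets $A_\lambda(S)$ form a finite chain, and each occurs on an interval of positive length. By Lemma \ref{lem_chain}, the bounds $y(A_\lambda(S))\le r(A_\lambda(S))$ can be attained simultaneously. A maximizer must attain them all, which is \eqref{tight}.

\subsubsection{Monotonicity within cells}

It is next shown that, in any balanced mechanism and any cell,
\begin{equation}\label{mono}
R(S)\le R(S+i)\quad\text{whenever }S+i\in\cS.
\end{equation}
Fix $h$ and omit it from the notation. Fix $i\in E$ and $\lambda$, and let
\[
\mathcal B:=\{S\subseteq E-i:\ S+i\in\cS,\ R(S+i)\le\lambda<R(S)\}.
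\]
It suffices to prove that $\mathcal B$ is empty. Let $T$ range over the subsets of $E-i$ with $T+i\in\cS$, and put $B_T:=\{j\notin T:T+j\in\mathcal B\}$. With $A:=A_\lambda(T)$ and $A':=A_\lambda(T+i)$, the definitions give $B_T=A'\setminus A$. Therefore
\begin{equation}\label{exchange}
y(T)(B_T)\ \le\ r(A\cup A')-r(A)\ \le\ r(A')-r(A\cap A')\ \le\ y(T+i)(B_T).
\end{equation}
The first inequality uses efficiency and \eqref{tight} at $T$. The second is submodularity. The third uses efficiency and \eqref{tight} at $T+i$. Multiply by $w(T)$, sum over $T$, and apply \eqref{cell}:
\begin{align*}
\sum_{S\in\mathcal B}w(S)\bigl(R(S)-\kappa\bigr)&=\sum_Tw(T)\,y(T)(B_T)\le\sum_Tw(T)\,y(T+i)(B_T)\\
&=\sum_{S\in\mathcal B}w(S)\sum_{j\in S}a_j\,y_j(S+i-j)\le\sum_{S\in\mathcal B}w(S)\bigl(R(S+i)-\kappa\bigr).
\end{align*}
Since $R(S)>R(S+i)$ for every $S\in\mathcal B$, the family $\mathcal B$ is empty.

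\subsubsection{Optimality and the converse}

Fix a balanced mechanism, and suppose an arbitrary mechanism has $R'\ge R$ on $L_\lambda$. Fix a cell, and let $\cS_k:=\{S\in\cS:|S|=k,\ R(S)\le\lambda\}$. The claim is that $R'=R$ and $\Lambda'=0$ at $\theta(S,h)$ for all $h$, all $k$, and all $S\in\cS_k$. The proof is by induction on $h$ in the coordinatewise order and, for fixed $h$, on $k$.

Let $S\in\cS_k$, $\theta=\theta(S,h)$, and $i\in S\cup Z$. For each type $t$ with $b^i<t<h^i$, the profile $(t,\theta^{-i})$ is $\theta(S,h')$ for a smaller height vector $h'$. By induction, the second mechanism is efficient there, so $Q'^i(t,\theta^{-i})=1$. Hence \eqref{rent} gives $U'^i(\theta)\ge h^i-b^i-a_i$ for $i\in Z$, and $U'^i(\theta)\ge h^i-b^i-a_iy'_i(S-i,h)$ for $i\in S$. By \eqref{profit} and \eqref{over},
\begin{equation}\label{upper}
(R'+\Lambda')(\theta(S,h))\le\kappa+\sum_{i\in S}a_i\,y'_i(S-i,h).
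\end{equation}
For $k=0$ this proves the claim, since $R(\emptyset)=\kappa$.

Let $k\ge1$. By \eqref{mono}, deleting an element from a member of $\cS_k$ yields a member $T$ of $\cS_{k-1}$. By induction, the second mechanism is efficient at $\theta(T,h)$ for all $T\in\cS_{k-1}$. So \eqref{upper}, \eqref{tight}, and \eqref{cell} give
\begin{equation}\label{level}
\begin{aligned}
\sum_{S\in\cS_k}w(S)\bigl[(R'+\Lambda')(\theta(S,h))-\kappa\bigr]&\le\sum_{T\in\cS_{k-1}}w(T)\,y'(T,h)(A_\lambda(T))\\
&\le\sum_{T\in\cS_{k-1}}w(T)\,r(A_\lambda(T))=\sum_{S\in\cS_k}w(S)\bigl[R(S)-\kappa\bigr].
\end{aligned}
\end{equation}
Since $R'\ge R$ and $\Lambda'\ge0$ at the profiles on the left, equality holds throughout, and the claim follows. By Lemma \ref{test}, every balanced mechanism is properly robust.

Conversely, a balanced mechanism exists, so any properly robust mechanism has $R'=R$ everywhere and satisfies (B1). It is maximal, and the claim with $\lambda$ large shows that it is efficient. For any $\lambda$, equality in \eqref{level} gives $y'(T,h)(A_\lambda(T))=r(A_\lambda(T))$ whenever $R(T)\le\lambda$. If $R(T)>\lambda$, then $A_\lambda(T)$ is empty by \eqref{mono}. So (B2) holds as well.

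\subsection{Proof of Proposition \ref{prop_fine} and Corollary \ref{cor}}

Agents who can never be served play no role and are ignored. Let $W_{-k}$ be maximal surplus without agent $k$. Then $W=W_{-k}+(\theta^k-\tau^k)^+$, where the threshold $\tau^k$ is a Lipschitz function of $\theta^{-k}$. If all thresholds were non-decreasing, $W$ would be submodular. So there are $i\ne j$ and values of the remaining agents for which $\tau^j$ is not non-decreasing in $x=\theta^i$.

Up to constants, the best surplus without $j$ is $(x-x_1)^+$ and the best surplus with $j$ is $\theta^j+(x-x_0)^+$. Here $x_1$ is finite by free disposal, and $x_0=\infty$ if $i$ and $j$ cannot be served together. Thus $\tau^j$ equals $(x-x_1)^+-(x-x_0)^+$ plus a constant, and necessarily $x_0<x_1$. Fix $\theta^j$ above $\sup_x\tau^j$, so that $\tau^i=x_0$.

Consider the Vickrey profit $V:=W-\sum_k(W-W_{-k})$. For $x\in[x_0,x_1]$, the function $W$ has slope one, $W_{-i}$ and $W_{-j}$ are constant, and every other $W_{-k}$ has slope at most one. So $V$ falls by at least $x_1-x_0$ along this segment.

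Let $J$ contain all coordinates and all thresholds of the points in a bounded neighborhood of the segment. Take type sets as in the statement, and any efficient and maximal mechanism. At any type profile in that neighborhood, agent $k$ has a type in $(\tau^k,\tau^k+\delta]$. He is served at all types above $\tau^k$ and at none below it. Hence
\[
(\theta^k-\tau^k-\delta)^+\le U^k(\theta)\le(\theta^k-\tau^k)^+,\qquad\text{so}\qquad|R-V|\le I\delta.
\]
Round the values of the agents other than $i$ up to types within $\delta$. The lowest type of $i$ that is then served with positive probability is pivotal, and lies within $O(\delta)$ of $x_0$. Agent $i$ also has a type within $\delta$ of $x_1$. Since $V$ is Lipschitz, \eqref{pivot} fails once $\delta$ is small, and Lemma \ref{lem_pivot} applies.

If $c$ is non-decreasing, all thresholds are non-negative. Also, replacing a negative value of one of the remaining agents by zero does not change $\tau^j$. So the segment and all profiles used above can be taken to be non-negative, and $J$ can be intersected with $[0,\infty)$.

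For the corollary, suppose $\mathcal F$ is a matroid with rank function $\rho$. The greedy algorithm gives $W(\theta)=\int_0^\infty\rho(\{i:\theta^i>t\})\,dt$. This is submodular, so Proposition \ref{prop_binary} applies. If $\mathcal F$ is not a matroid, then $A\mapsto W(\one_A)=\max_{X\in\mathcal F}|X\cap A|$ is not submodular, by the rank axioms for matroids. Proposition \ref{prop_fine} then applies to the common type set $\{\delta,2\delta,\dots,N\delta\}$ for large $N$.

\subsection{Proof of Proposition \ref{prop_goods}}

Choose an efficient and maximal \emph{reference mechanism} in each market. In a market of kind (i), the agents are substitutes, and a balanced mechanism is chosen. In kind (ii), agents are assigned positions in order of type, with ties ordered uniformly at random. In kind (iii) there is only one choice.

\subsubsection{Charts for a single market}

Fix a market, omit its index, and fix a profile $\hat\theta$. Choose a type profile $b\le\hat\theta$ and a label $\ell(i,t)$ for each agent $i$ and each non-maximal type $t\ge b^i$. For $\theta\ge b$, let $n_\ell(\theta)$ be the number of pairs $(i,t)$ with label $\ell$ and $b^i\le t<\theta^i$. Write $n(\theta):=(n_\ell(\theta))_\ell$ and
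\[
\Omega:=\{\theta\in\Theta:\ \theta\ge b,\ n(\theta)\le n(\hat\theta)\}.
\]
These choices form a \emph{chart} at $\hat\theta$ if the reference mechanism satisfies, for all $\theta\in\Omega$:
\begin{enumerate}
\item[(C1)] $R(\theta)\le R(\hat\theta)$;
\item[(C2)] $U^i(\theta)=0$ if $\theta^i=b^i$;
\item[(C3)] if $n_\ell(\theta)<n_\ell(\hat\theta)$, then $Q(\theta)$ minimizes $\sum_{i:\,\ell(i,\theta^i)=\ell}q^i$ over the means $q$ of efficient lotteries at $\theta$.
\end{enumerate}
It is now shown that a chart exists at every profile.

\emph{Kind (iii).} Let $b$ be the lowest profile, and make all labels distinct. Then $\Omega=\{\theta\le\hat\theta\}$. Profit is non-decreasing, as shown in the proof of Proposition \ref{prop_main}, which gives (C1). Maximality gives (C2), and the absence of ties gives (C3).

\emph{Kind (ii).} Let $b$ be the lowest profile, which gives (C2), and let $\ell(i,t)=t$. If $m$ agents have types above $\theta^j$ and $k$ have type $\theta^j$, then $Q^j(\theta)$ is the average of $\alpha_{m+1},\dots,\alpha_{m+k}$. Raising another agent's type weakly raises both $m$ and $m+k$, so it weakly lowers this average. By Lemma \ref{lem_mono}, $R$ is non-decreasing. It is also symmetric. Since $n_t(\theta)$ counts the agents with types above $t$, each $\theta\in\Omega$ has a permutation lying below $\hat\theta$. This gives (C1). In every efficient outcome, the $k$ agents of type $\theta^j$ together receive $\alpha_{m+1}+\dots+\alpha_{m+k}$. This gives (C3).

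\emph{Kind (i).} If all rents vanish at $\hat\theta$, take $b=\hat\theta$, so that $\Omega=\{\hat\theta\}$. Otherwise, let agent $i$ have positive rent. Let $b^i<\hat\theta^i$ be his lowest type that wins with positive probability against $\hat\theta^{-i}$, and put $b:=(b^i,\hat\theta^{-i})$. Let $E\ni i$ be the set of agents who win in some efficient outcome at $b$ and are not at their highest type. Give the pairs $(j,b^j)$, $j\in E$, one common label, and give every other pair its own label. Then $\Omega$ consists of $b$, the profiles $b^{\uparrow j}$ for $j\in E$, and the profiles $(t,b^{-i})$ for $b^i<t\le\hat\theta^i$.

At each of these profiles other than $b$, the raised agent is the only efficient winner. Agents who are not essential earn no rent, and $U^i(b)=0$ by the choice of $b^i$. This gives (C2). Condition (C3) has content only at $b$, for the common label, when there is a tie. There it is (B2) with $\lambda$ large. For (C1), condition (B1) gives
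\[
R(b)=W(b)\le R(b^{\uparrow i})=R(t,b^{-i})\qquad\text{for all types }t>b^i.
\]
Suppose $R(b^{\uparrow j})>\lambda:=R(b^{\uparrow i})$ for some $j\in E$. Then $i\in A_\lambda(b)$, while giving the good to $j$ serves nobody in $A_\lambda(b)$. As $Q^i(b)>0$, this contradicts (B2).

\subsubsection{An identity for rents}

From now on, $Q$, $U^i$, and $R$ refer to running the reference mechanisms separately. Suppose an arbitrary mechanism has $R'\ge R$ on $L_\lambda$, and fix $\hat\theta\in L_\lambda$. Choose a chart at $\hat\theta_g$ in each market, with different labels in different markets. Let $b$, $n$, and $\Omega=\prod_g\Omega_g$ be the combined objects. Profit is additive across markets, so (C1) gives $\Omega\subseteq L_\lambda$. Put $d^i:=U'^i-U^i$ and $d:=\sum_id^i$. The accounting identity \eqref{profit} still holds, so
\begin{equation}\label{dsign}
d=R-R'-\Lambda'\le0\ \text{ on }\Omega,\quad\text{with equality only where $R'=R$ and $\Lambda'=0$.}
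\end{equation}

Let $\theta^{\uparrow i,g}$ be obtained from $\theta$ by raising $\theta^i_g$ one step. For $\theta\ge b$ and a label $\ell$ of market $g$, define
\[
\phi_\ell(\theta):=\sum_{i:\ \ell_g(i,\theta^i_g)=\ell}\frac{d^i(\theta^{\uparrow i,g})-d^i(\theta)}{\Delta^i_g(\theta^i_g)}.
\]
Incentive compatibility gives $U'^i(\theta^{\uparrow i,g})-U'^i(\theta)\ge\Delta^i_g(\theta^i_g)Q'^i_g(\theta)$. The same relation holds with equality for $U^i$ and $Q^i_g$. So each summand is at least $Q'^i_g(\theta)-Q^i_g(\theta)$. An efficient lottery is efficient in every market, so (C3) implies
\begin{equation}\label{phisign}
\phi_\ell(\theta)\ge0\quad\text{if }\Lambda'(\theta)=0\text{ and }n(\theta)+\one_\ell\le n(\hat\theta).
\end{equation}

Introduce a formal variable $z_\ell$ for each label, and write $z^m:=\prod_\ell z_\ell^{m_\ell}$. For a type vector $s\ge b^i$ of agent $i$, let $\gamma^i_g(s):=z_{\ell_g(i,s_g)}/\Delta^i_g(s_g)$, or $0$ if $s_g$ is maximal. Let $s^{\uparrow g}$ and $s^{\downarrow g}$ move coordinate $g$ one step up and down. Define formal power series $\pi^i(s)$ recursively by
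\begin{equation}\label{recursion}
\pi^i(s)\Bigl(1+\sum_g\gamma^i_g(s)\Bigr)=\one\{s=b^i\}+\sum_{g:\ s_g>b^i_g}\pi^i(s^{\downarrow g})\,\gamma^i_g(s^{\downarrow g}).
\end{equation}
Let $n^i(s)$ be agent $i$'s contribution to $n$. By induction on $s$, the series $\pi^i(s)$ is $z^{n^i(s)}$ times a series with positive constant term. Multiplying \eqref{recursion} by any real function $f(s)$ and summing over $s\ge b^i$ gives
\[
\sum_s\pi^i(s)f(s)=f(b^i)+\sum_s\pi^i(s)\sum_g\gamma^i_g(s)\bigl[f(s^{\uparrow g})-f(s)\bigr].
\]
Apply this to $f=d^i(\cdot,\theta^{-i})$, multiply by $\pi^{-i}(\theta^{-i}):=\prod_{j\ne i}\pi^j(\theta^j)$, and sum over $\theta^{-i}\ge b^{-i}$ and over $i$. With $\pi(\theta):=\prod_i\pi^i(\theta^i)$, the result is
\begin{equation}\label{identity}
\sum_{\theta\ge b}\bigl(-d(\theta)\bigr)\pi(\theta)+\sum_i\sum_{\theta^{-i}\ge b^{-i}}d^i(b^i,\theta^{-i})\,\pi^{-i}(\theta^{-i})+\sum_{\theta\ge b}\sum_\ell\phi_\ell(\theta)\,z_\ell\,\pi(\theta)=0.
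\end{equation}

\subsubsection{Comparison of coefficients}

Each of the finitely many terms in \eqref{identity} has the form $\beta z^mu(z)$, where $\beta\in\R$ and $u$ is a series with $u(0)>0$. In the three sums, the pair $(\beta,m)$ is, respectively,
\[
\bigl(-d(\theta),\ n(\theta)\bigr),\qquad\bigl(d^i(b^i,\theta^{-i}),\ n(b^i,\theta^{-i})\bigr),\qquad\bigl(\phi_\ell(\theta),\ n(\theta)+\one_\ell\bigr).
\]
Suppose some term has $\beta\ne0$ and $m\le n(\hat\theta)$. Among the exponents of such terms, choose a coordinatewise minimal one, $m^*$. By minimality, the coefficient of $z^{m^*}$ on the left of \eqref{identity} is the sum of $\beta u(0)$ over the terms with $m=m^*$.

Each of these terms has $\beta\ge0$. In the first sum, this is \eqref{dsign}. In the second, it follows from (C2) and individual rationality. In the third, $n(\theta)$ lies strictly below $m^*$, so minimality gives $d(\theta)=0$. Then $\Lambda'(\theta)=0$ by \eqref{dsign}, and \eqref{phisign} applies. At least one of the terms has $\beta\ne0$, so the coefficient is positive. This contradicts \eqref{identity}.

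Hence every term with $m\le n(\hat\theta)$ has $\beta=0$. In particular $d(\hat\theta)=0$, so $R'(\hat\theta)=R(\hat\theta)$ and $\Lambda'(\hat\theta)=0$. Since $\hat\theta\in L_\lambda$ was arbitrary, Lemma \ref{test} shows that $R$ is properly robust. Every properly robust mechanism has profit $R$, and taking $\lambda$ large shows that it is efficient.

Finally, the argument applied to one market shows that each reference mechanism is properly robust in its own market. Any other properly robust mechanism for that market has the same profit vector, so it can replace the reference mechanism without changing $R$.

\end{document}
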